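# The sharp exponent in the Lipschitz approximation of almost minimal currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Lellis, Spadaro and Spolaor proved that an $\Omega$-minimal current of multiplicity $Q$ and small excess $E$ coincides with a $CE^{\beta}$-Lipschitz graph outside a set of measure $CE^{\beta}(E+\Omega^2)$, for some small $\beta>0$. We show that, in every dimension and codimension, this holds for all $\beta<1/(3Q-1)$. In codimension at least two it fails for $\beta>1/(3Q-1)$. We also weaken the minimality assumption, and we show that for bounded $\Omega$ the term $\Omega^2$ can be removed at the price of a smaller explicit exponent. The main step is a reverse Hölder inequality for the gradient of Dir-minimizing $Q$-valued maps in the optimal range $p<2Q/(Q-1)$, in every dimension.

## 1. Introduction

Throughout, $m\ge2$, $n\ge1$ and $Q\ge2$. We write $B_r(x)$ and $\mathbf B_r(z)$ for open balls in $\mathbb R^m$ and $\mathbb R^{m+n}$, and $\mathbf C_r=B_r\times\mathbb R^n$. The projection onto $\mathbb R^m$ is $\mathbf p$. The currents $T$ and $S$ are always integral, with compact support, of dimensions $m$ and $m+1$. The space of $Q$-points of $\mathbb R^n$ is $(\mathcal A_Q,\mathcal G)$, and $\mathbf G_f$ is the graph current of a Lipschitz $Q$-valued map $f$; see [DS1, DS2].

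We call $T$ a *$Q$-cover of $B_r$* if $(\partial T)\llcorner\mathbf C_r=0$ and $\mathbf p_\sharp(T\llcorner \mathbf C_r)=Q[\![B_r]\!]$. Its excess measure
$$\mathbf e_T(A)=\|T\|(A\times\mathbb R^n)-Q|A|$$
is then nonnegative on $B_r$. We denote its Lebesgue density by $\mathbf d_T$. For a $Q$-cover of $B_{4r}$ we set
$$E=\mathbf e_T(B_{4r})/|B_{4r}|,$$
and we let $\mathbf h$ be the diameter of the projection of $\operatorname{spt}T\cap\mathbf C_{4r}$ to $\mathbb R^n$.

### Known results

A current is *$\Omega$-minimal* if $\mathbf M(T)\le\mathbf M(T+\partial S)+\Omega\,\mathbf M(S)$ for all $S$. The main theorem of [DSS] (Theorem 1.4 there) gives some $\beta=\beta(m,n,Q)>0$ with the following property. If $T$ is an $\Omega$-minimal $Q$-cover of $B_{4r}$ and $E$ is small, then there are $f:B_r\to\mathcal A_Q$ and a closed set $K$ over which $T=\mathbf G_f$, such that $\operatorname{osc}f\le C\mathbf h$ and
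$$\operatorname{Lip}f\le CE^{\beta},\qquad |B_r\setminus K|+\Big|\mathbf e_T(B_r)-\tfrac12\int_{B_r}|Df|^2\Big|\le CE^{\beta}(E+r^2\Omega^2)r^m. \tag{1.1}$$

For area minimizers this is Almgren's approximation theorem [Alm], reproved by De Lellis and Spadaro [DS3]. Resende [Res] proved a version for almost minimizers whose modulus of almost minimality satisfies a Dini condition. In these results the gain is some small positive power. To my knowledge, the optimal power was not known in higher codimension, even for two-dimensional area minimizers.

De Lellis and Spadaro [DS3] also proved that $\mathbf d_T$ satisfies an $L^s$ estimate on $\{\mathbf d_T\le1\}$ for some $s>1$, and they noted that it fails for $s=m=Q=2$. They showed that Dir-minimizers have $|Du|\in L^p_{\rm loc}$ for some $p>2$. For $m=2$, Spadaro [Sp] obtained $|Du|\in L^p_{\rm loc}$ in the optimal range $p<2Q/(Q-1)$. His argument uses that planar singularities are isolated, and it does not give a uniform estimate.

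### New results

**Definition.** Let $\Omega\ge0$, and let $\omega:(0,r]\to[0,\infty)$ be nondecreasing. A $Q$-cover $T$ of $B_{4r}$ is *$(\Omega,\omega)$-minimal* if
$$\mathbf M(T)\le \mathbf M(T+\partial S)+\Omega\,\mathbf M(S)+\omega(\rho)\big(\rho^m+\|T\|(\mathbf B_\rho(z))\big) \tag{1.2}$$
whenever $z\in\operatorname{spt}T$, $\rho\le r$ and $\operatorname{spt}S\subset\mathbf B_\rho(z)\subset\mathbf C_{4r}$. For such $T$ put
$$\mathcal E=\inf_{0<\sigma\le1}\big\{\sigma^{-m}E+(\sigma r\Omega)^2+\omega(\sigma r)\big\}.$$

This class contains the $\Omega$-minimal currents. It also contains the usual almost minimizers, with additive error $\omega(\rho)\rho^m$ or multiplicative error $1+\omega(\rho)$. No Dini condition is imposed. Note that
$$E\le\mathcal E\le E+r^2\Omega^2+\omega(r).$$

**Theorem A.** Let $0<\gamma<\frac1{Q-1}$, and let $T$ be an $(\Omega,\omega)$-minimal $Q$-cover of $B_{4r}$. For every $L\in(0,1]$ there are $f:B_r\to\mathcal A_Q$ and a relatively closed set $K\subset B_r$ such that
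$$\operatorname{Lip}f\le L,\qquad \operatorname{osc}f\le C\mathbf h,\qquad \mathbf G_f\llcorner(K\times\mathbb R^n)=T\llcorner(K\times\mathbb R^n),$$
$$|B_r\setminus K|\le C\,\frac{E}{L^2}\Big(\frac{\mathcal E}{L^2}\Big)^{\gamma}r^m, \tag{1.3}$$
$$\Big|\mathbf e_T(A)-\tfrac12\int_A|Df|^2\Big|\le C\,E\Big(\frac{\mathcal E}{L^2}\Big)^{\gamma}r^m\quad\text{for all Borel }A\subset B_r. \tag{1.4}$$
Here $C=C(m,n,Q,\gamma)$.

For an area minimizer and fixed $L$, the errors are thus $O(E^s)$ for every $s<Q/(Q-1)$.

**Corollary B.** Suppose $0<E\le1$, and take $L=E^\beta$ with $\beta>0$.

(a) If $\beta<\frac1{3Q-1}$, the left sides of (1.3) and (1.4) are at most $CE^\beta\mathcal E\,r^m$. In particular, **(1.1) holds for every $\beta<\frac1{3Q-1}$.**

(b) Suppose that, for some $\alpha>0$, we have $(\sigma r\Omega)^2+\omega(\sigma r)\le\sigma^\alpha$ for all $\sigma\in(0,1]$. If $\beta<\frac{\alpha}{(m+\alpha)(3Q-1)}$, the same quantities are at most $CE^{1+\beta}r^m$.

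Part (b) applies with $\alpha=2$ to every $\Omega$-minimal current with $r\Omega\le1$. It gives a superlinear error even when $E$ is much smaller than $r^2\Omega^2$, which (1.1) does not.

Theorem A rests on the next two results.

**Theorem C.** Let $T$ and $\gamma$ be as in Theorem A. For all $t\in(0,1]$ and all Borel $A\subset B_{3r}$,
$$\mathbf e_T(A)\le t|A|+CE(\mathcal E/t)^\gamma r^m. \tag{1.5}$$
Moreover, for every $1<s<\frac Q{Q-1}$,
$$\int_{B_{3r}}\min\{\mathbf d_T,1\}^s\le C(m,n,Q,s)\,E\,\mathcal E^{s-1}r^m. \tag{1.6}$$

**Theorem D.** Let $2<p<\frac{2Q}{Q-1}$. Every Dir-minimizing $u\in W^{1,2}(B_2,\mathcal A_Q)$ satisfies
$$\|Du\|_{L^p(B_1)}\le C(m,n,Q,p)\,\|Du\|_{L^2(B_2)}.$$

**Sharpness.** For all $m,n,Q\ge2$, Section 7 shows the following.

- Theorem A fails for $\gamma>\frac1{Q-1}$, and (1.1) fails for $\beta>\frac1{3Q-1}$.
- Estimate (1.6) fails for $s=\frac Q{Q-1}$, and Theorem D fails for $p=\frac{2Q}{Q-1}$.

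I do not decide the borderline values $\gamma=\frac1{Q-1}$ and $\beta=\frac1{3Q-1}$.

Semicalibrated currents in $\mathbb R^{m+n}$ and spherical cross-sections of minimizing cones are $\Omega$-minimal; see [DSS, Section 5]. Section 8 shows that area minimizers in a Riemannian submanifold are $\Omega$-minimal too. The results therefore apply to all three classes studied in [DSS].

**Method.** Theorem D follows from Almgren's stratification by a compactness and covering argument. The idea of deriving $L^p$ bounds from a stratification goes back to Cheeger and Naber [CN], but we need no quantitative stratification. Section 4 adapts the harmonic approximation of [DS3, DSS] to condition (1.2). Section 5 transfers the exponent to currents by a level set iteration in the style of Caffarelli and Peral [CP].

## 2. Standard tools

Constants $c,C$ depend only on $m,n,Q$ and the exponents under consideration.

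**(F1) Embedding** [DS1, Chapter 2 and Proposition 4.4]. There are a bi-Lipschitz embedding $\xi:\mathcal A_Q\to\mathbb R^N$ and a Lipschitz map $\pi:\mathbb R^N\to\mathcal A_Q$ with $\pi\circ\xi=\mathrm{id}$. For Sobolev maps, $|D(\xi\circ u)|=|Du|$ a.e. We write
$$[P,P']_t=\pi\big((1-t)\xi(P)+t\xi(P')\big).$$
The Poincaré and Sobolev inequalities hold on balls. Every $w\in W^{1,2}$ on a ball admits Lipschitz maps $h_i$ with $\mathcal G(h_i,w)\to0$ and $|Dh_i|\to|Dw|$ in $L^2$.

**(F2) Graphs** [DS2]. If $f$ is defined on a ball and $\operatorname{Lip}f\le1$, then $\mathbf G_f$ is a $Q$-cover of that ball. Moreover $\mathbf e_{\mathbf G_f}=j_f\,dx$, where
$$c|Df|^2\le j_f\le C|Df|^2,\qquad \big|j_f-\tfrac12|Df|^2\big|\le C|Df|^4.$$

**(F3) Homotopy** [DSS, proof of Lemma 2.2]. If $f,g$ are $1$-Lipschitz on $\overline B_t$ and agree on $\partial B_t$, then $\mathbf G_g-\mathbf G_f=\partial S$ with $\mathbf M(S)\le C\int_{B_t}\mathcal G(f,g)$. The current $S$ is swept out by the graphs of $[f,g]_\tau$, $0\le\tau\le1$. Its support therefore lies within distance $C\sup\mathcal G(f,g)$ of the graph of $f$.

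**(F4) Isoperimetric inequality** [Fe1, 4.2.9–4.2.10]. A compactly supported integral $k$-cycle $Y$, $k\ge1$, bounds an integral current of mass at most $C\mathbf M(Y)^{(k+1)/k}$, supported within distance $C\mathbf M(Y)^{1/k}$ of $\operatorname{spt}Y$.

**(F5) First Lipschitz approximation** [DS3, Proposition 2.2]. Let $T$ be any $Q$-cover of $B_4$, and let $16^mE<\theta<1$. Let $\mathbf{me}_T(x)$ be the supremum of $\mathbf e_T(B)/|B|$ over open balls with $x\in B\subset B_4$. Put $K_\theta=B_3\cap\{\mathbf{me}_T<\theta\}$. Then there is $f:B_3\to\mathcal A_Q$ with $\mathbf G_f=T$ over $K_\theta$ and
$$\operatorname{Lip}f\le C_0\sqrt\theta,\qquad\operatorname{osc}f\le C\mathbf h,\qquad |B_3\setminus K_\theta|\le CE/\theta .$$
We may assume $C_0\ge2$.

## 3. Proof of Theorem D

In this section a *minimizer* is a locally Dir-minimizing map on a ball or on $\mathbb R^m$. It is *centered* if the mean of its values vanishes identically, and *nontrivial* if it is not identically $Q[\![0]\!]$. We use the following parts of Almgren's theory.

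**(D1)** Minimizers are locally Hölder continuous, with interior seminorms controlled by the energy. For $m=2$ the exponent is $1/Q$ [DS1, Theorems 0.9 and 3.9].

**(D2)** A locally uniform limit of minimizers with bounded energies is a minimizer, and the energies converge on compactly contained balls [DS1, Proposition 3.20].

**(D3)** The mean $h$ of a minimizer $u$ is harmonic. Subtracting it gives a centered minimizer $v$, and $|Du|^2=|Dv|^2+Q|Dh|^2$ [DS1, Lemma 3.23].

**(D4)** Let $u$ be a nontrivial centered minimizer, and let $Z_u=\{u=Q[\![0]\!]\}$. Then $\dim_{\mathcal H}Z_u\le m-2$. Each $x\in Z_u$ has a frequency $I_u(x)>0$, and for small $r$
$$\int_{B_r(x)}|Du|^2\le C_x\,r^{m-2+2I_u(x)}.$$
Tangent maps at $x$ exist. They are nontrivial centered minimizers, homogeneous of degree $I_u(x)$ [DS1, Sections 3.4–3.6].

**(D5)** A homogeneous minimizer that is invariant along a subspace restricts to a minimizer on the orthogonal complement. If $\varphi$ is a nontrivial centered $\alpha$-homogeneous minimizer and $0\ne y\in Z_\varphi$, then $I_\varphi(y)\le\alpha$, and tangent maps at $y$ are invariant along $\mathbb Ry$. For $m\ge3$ and $u$ as in (D4), the points of $Z_u$ at which no tangent map is invariant along an $(m-2)$-dimensional subspace form a set of Hausdorff dimension at most $m-3$. This is Almgren's stratification; see [Alm], [DS1, Lemma 3.24], [FMS] and [KW].

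**Lemma 3.1.** Let $u$ be a nontrivial centered minimizer, and let $Z'=\{x\in Z_u:I_u(x)<1/Q\}$. If $m=2$ or $Q=2$, then $Z'$ is empty. Otherwise $\dim_{\mathcal H}Z'\le m-3$.

*Proof.* By (D1), a nontrivial homogeneous minimizer of positive degree in two variables has degree at least $1/Q$. This settles the case $m=2$. Together with (D5), it also gives the dimension bound.

The case $Q=2$ is known (see [KW]), and we recall the argument. We show by induction on $m$ that a nontrivial centered two-valued minimizer $\varphi$, homogeneous of degree $\alpha>0$, has $\alpha\ge\frac12$. Let $m\ge3$.

If $\varphi$ vanishes at some $y\neq0$, a tangent map at $y$ depends on $m-1$ variables. Hence $\alpha\ge I_\varphi(y)\ge\frac12$.

Otherwise, since $\mathbb R^m\setminus\{0\}$ is simply connected, $\varphi=[\![v]\!]+[\![-v]\!]$ with $v$ harmonic there. The singularity at $0$ is removable, so $\alpha\ge1$. ∎

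Fix $2<p<2Q/(Q-1)$ and define
$$\Phi_u(B_r(x))=r^m\Big(r^{-m}\int_{B_{2r}(x)}|Du|^2\Big)^{p/2}.$$
Call a ball *small* if its center lies in $\overline B_1$ and its radius is at most $\frac14$.

**Lemma 3.2.** If $u$ is a centered minimizer on $B_2$, then $Z_u\cap\overline B_1$ is covered by finitely many small balls $B^i$ with $\sum_i\Phi_u(B^i)<\frac12$.

*Proof.* If $u$ is trivial, then $\Phi_u=0$ and any finite cover by small balls works. Otherwise (D4) gives
$$\Phi_u(B_r(x))\le C_x\,r^{m-p(1-I_u(x))}\qquad\text{for }x\in Z_u\cap\overline B_1,\ r\le\tfrac14.$$

On $Z_u\setminus Z'$ the exponent is at least $m-p(1-1/Q)>m-2$, while this set has dimension at most $m-2$.

If $Z'\ne\emptyset$, then $m,Q\ge3$, and so $p<2Q/(Q-1)\le3$. On $Z'$ the exponent is thus at least $m-p>m-3$, while $Z'$ has dimension at most $m-3$.

Subdividing according to the size of $C_x$, we write $Z_u\cap\overline B_1=\bigcup_{l\ge1}Z_l$, where for suitable $d_l>0$
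$$\mathcal H^{d_l}(Z_l)=0,\qquad \Phi_u(B_r(x))\le C_lr^{d_l}\quad\text{for }x\in Z_l,\ r\le\tfrac14.$$
Cover $Z_l$ by small balls centered on it, with $C_l\sum_i r_i^{d_l}<2^{-l-1}$. Since $Z_u\cap\overline B_1$ is compact, finitely many of all these balls cover it. ∎

We prove Theorem D by induction on $Q$. For single-valued harmonic maps the estimate holds for every $p$. Since $2Q/(Q-1)$ decreases in $Q$, we may assume the estimate, with our fixed $p$, for maps with fewer than $Q$ values.

We will use the following splitting. If $P\in\mathcal A_Q$ has $\operatorname{diam}\operatorname{spt}P=\Delta>0$, then $\operatorname{spt}P$ divides into two nonempty sets at distance at least $\Delta/Q$. A minimizer with $\mathcal G(u,P)<\Delta/(4Q)$ on a ball is therefore a sum of two minimizers with fewer values. The inductive estimate applies to it on that ball.

**Lemma 3.3.** There is $C_*=C_*(m,n,Q,p)$ with the following property. For every centered minimizer $u\in W^{1,2}(B_2,\mathcal A_Q)$ there is a finite, possibly empty, family of small balls $B^i$ with
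$$\sum_i\Phi_u(B^i)\le\tfrac12\Phi_u(B_1),\qquad\int_{B_1\setminus\bigcup_i B^i}|Du|^p\le C_*\Phi_u(B_1).$$

*Proof.* Suppose that $u_k$ violates the statement with $C_*=k$. Normalize so that $\int_{B_2}|Du_k|^2=1$, that is, $\Phi_{u_k}(B_1)=1$.

Suppose first that $u_k(0)$ is unbounded. As $u_k$ is centered, $\operatorname{diam}\operatorname{spt}u_k(0)\to\infty$ along a subsequence. By (D1), $u_k$ then splits on $B_{3/2}$ for large $k$. So $\int_{B_1}|Du_k|^p$ is bounded and the empty family works, a contradiction.

Hence, by (D1) and (D2), a subsequence converges locally uniformly to a centered minimizer $u$. Take the balls $B^i$ given by Lemma 3.2 for $u$. By (D2), $\sum_i\Phi_{u_k}(B^i)<\frac12$ for large $k$.

At every point of the compact set $\overline B_1\setminus\bigcup_i B^i$, the map $u$ has at least two distinct values. By uniform convergence, this set is covered by finitely many small balls, independent of $k$, on whose doubles $u_k$ splits for large $k$. The inductive estimate bounds the integral of $|Du_k|^p$ over this set independently of $k$. This is again a contradiction. ∎

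*Proof of Theorem D.* By (D3) we may assume that $u$ is centered, and we normalize $\Phi_u(B_1)=1$. Let $\mathcal F_0=\{B_1\}$. Obtain $\mathcal F_{j+1}$ by applying the rescaled Lemma 3.3 to each ball of $\mathcal F_j$. The doubles of all these balls lie in $B_2$, and the radii in $\mathcal F_j$ are at most $4^{-j}$. With $U_j=\bigcup\mathcal F_j$, we have
$$\sum_{B\in\mathcal F_j}\Phi_u(B)\le2^{-j},\qquad\int_{U_j\setminus U_{j+1}}|Du|^p\le C_*2^{-j}.$$
Thus $\int_{B_1\setminus U_\infty}|Du|^p\le2C_*$, where $U_\infty=\bigcap_jU_j$.

It remains to treat $U_\infty$. The functions
$$g_j=\sum_{B\in\mathcal F_j}|B|^{-1}\Phi_u(B)\mathbf 1_B$$
have integral at most $2^{-j}$. If $y\in B_r(x)$, then $B_r(y)\subset B_{2r}(x)$. So $\liminf_j g_j(y)\ge c|Du(y)|^p$ at every Lebesgue point $y\in U_\infty$ of $|Du|^2$. Fatou's lemma gives $|Du|=0$ a.e. on $U_\infty$. ∎

## 4. Harmonic approximation of the excess measure

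Let $R\ge4$ be the constant fixed in Lemma 4.1 below. For $0<\lambda\le\delta\le1$, call the pair $(T,\lambda)$ *$\delta$-admissible* if $T$ is a $Q$-cover of $B_R$, $\mathbf e_T(B_R)\le\lambda$, and
$$\mathbf M(T)\le\mathbf M(T+\partial S)+\delta\sqrt\lambda\,\mathbf M(S)+\delta\lambda\big(\rho^m+\|T\|(\mathbf B_\rho(z))\big) \tag{4.1}$$
whenever $z\in\operatorname{spt}T$ and $\operatorname{spt}S\subset\mathbf B_\rho(z)\subset\mathbf C_R$.

The sheets of $T$ may be far apart, so we first extend (4.1) to competitors that do not lie in a single ball.

**Lemma 4.1.** There are $R$, $\delta_0$ and $C$, depending only on $m,n,Q$, with the following property. Let $(T,\lambda)$ be $\delta$-admissible with $\delta\le\delta_0$. If $S$ is supported in the open $1$-neighborhood of $\operatorname{spt}T\cap\overline{\mathbf C}_3$, then
$$\mathbf M(T)\le\mathbf M(T+\partial S)+\delta\sqrt\lambda\,\mathbf M(S)+C\delta\lambda .$$

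*Proof.* We begin with a lower mass bound that does not depend on $R$. Let $z\in\mathbf C_{7/2}$ be a point where $T$ has density at least $1$. Suppose that $\|T\|(\mathbf B_\rho(z))\le\varepsilon\rho^m$ for some $\rho\le\frac14$, where $\varepsilon<\min\{1,|B_1|\}$.

By slicing, there is $t\in(\rho/2,\rho)$ with $\mathbf M(\partial(T\llcorner\mathbf B_t(z)))\le2\varepsilon\rho^{m-1}$. By (F4) and projection onto the closed ball, this boundary has a filling $F$ in $\overline{\mathbf B}_t(z)$ with $\mathbf M(F)\le C\varepsilon^{m/(m-1)}\rho^m$. Apply (4.1) to the cone with vertex $z$ over the cycle $F-T\llcorner\mathbf B_t(z)$. This cone has mass at most $C\rho^{m+1}$, so
$$\|T\|(\mathbf B_{\rho/2}(z))\le C(\varepsilon^{m/(m-1)}+\delta)\rho^m\le\varepsilon(\rho/2)^m,$$
provided $\varepsilon$ and then $\delta_0$ are chosen small. Iterating contradicts the density assumption. Hence $\|T\|(\mathbf B_{1/4}(z))>4^{-m}\varepsilon$.

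Points of density at least $1$ are dense in $\operatorname{spt}T$. Therefore $\|T\|(\mathbf B_{1/2}(z))\ge4^{-m}\varepsilon$ for all $z\in\operatorname{spt}T\cap\overline{\mathbf C}_3$. Since $\|T\|(\mathbf C_4)\le Q|B_4|+1$, a maximal $1$-separated subset $\{z_i\}$ of $\operatorname{spt}T\cap\overline{\mathbf C}_3$ has at most $N_0=N_0(m,n,Q)$ points. Set $R=4N_0+4$.

The support of $S$ lies in $\bigcup_i\mathbf B_2(z_i)$. Each connected component $O_l$ of this union lies in some ball $\mathbf B_{4N_0}(z_i)\subset\mathbf C_R$. The currents $S_l=S\llcorner O_l$ are integral and have disjoint compact supports. Thus
$$\mathbf M(T)-\mathbf M(T+\partial S)=\sum_l\big(\mathbf M(T)-\mathbf M(T+\partial S_l)\big).$$
Apply (4.1) to each $S_l$, and use $\|T\|(\mathbf C_R)\le Q|B_R|+1$. ∎

**Proposition 4.2.** Let $(T_k,\lambda_k)$ be $\delta_k$-admissible with $\delta_k\to0$. Then a subsequence of $\mu_k=\lambda_k^{-1}\mathbf e_{T_k}$ converges in total variation on $B_2$ to $\frac12\sum_{j=1}^J|Dv^j|^2\,dx$. Here each $v^j$ is a $Q_j$-valued Dir-minimizer on $B_2$, and $\sum_jQ_j=Q$.

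*Proof.* We pass to subsequences without comment.

**Step 1: Lipschitz approximation.** Apply (F5) with $\theta_k=\lambda_k^{1/(2m)}$, obtaining maps $f_k$ and sets $K_k$. Put $\kappa=1-\frac1{2m}$. Then $\operatorname{Lip}f_k\to0$, and
$$|B_3\setminus K_k|+\mathbf M\big((T_k-\mathbf G_{f_k})\llcorner\mathbf C_3\big)\le C\lambda_k^{\kappa}, \tag{4.2}$$
because the mass in question is at most $\mathbf e_{T_k}(B_3)+C|B_3\setminus K_k|$.

Let $u_k=\lambda_k^{-1/2}f_k$. By (F2),
$$\mu_k=\big(\tfrac12+o(1)\big)|Du_k|^2\,dx\quad\text{on }K_k, \tag{4.3}$$
with $o(1)$ uniform. Also $\int_{B_3\setminus K_k}|Du_k|^2\le C\theta_k\lambda_k^{\kappa-1}=C$. So the energies of $u_k$ on $B_3$ are bounded.

We may assume that $|Du_k|^2dx$ converges weakly\* to a measure $\nu$. Fix $a\in(2,3)$ with $\nu(\partial B_a)=0$.

**Step 2: the limit map.** By the Poincaré inequality there are $P_k\in\mathcal A_Q$ such that $\mathcal G(u_k,P_k)$ is bounded in $W^{1,2}(B_3)$. After moving the points of $P_k$ by bounded amounts, we may assume
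$$P_k=\sum_{j=1}^JQ_j[\![y_k^j]\!],\qquad|y_k^i-y_k^j|\to\infty\quad\text{for }i\ne j.$$

Let $X=\prod_j\mathcal A_{Q_j}$, with the $\ell^2$ product metric, also denoted by $\mathcal G$. Define $\tau_k:X\to\mathcal A_Q$ by translating the $j$-th component by $y^j_k$ and adding the resulting measures. This map is $1$-Lipschitz. For suitable $\rho_k\to\infty$, it maps the ball of radius $\rho_k$ about the origin of $X$ isometrically onto the ball of radius $\rho_k$ about $P_k$.

Let $\Xi:X\to\mathbb R^{N'}$ be the product of the embeddings in (F1). Extend $\Xi\circ\tau_k^{-1}$ from the ball about $P_k$ to a $C$-Lipschitz map $\Theta_k:\mathcal A_Q\to\mathbb R^{N'}$. The maps $V_k=\Theta_k\circ u_k$ are bounded in $W^{1,2}(B_3)$. So they converge to some $V$, weakly in $W^{1,2}$ and strongly in $L^2$.

The sets $G_k=K_k\cap\{\mathcal G(u_k,P_k)<\rho_k\}$ satisfy $|B_3\setminus G_k|\to0$. Almost everywhere on $G_k$, we have $|DV_k|=|Du_k|$, and $V_k$ takes values in the closed set $\Xi(X)$. Hence $V=\Xi\circ v$ for some $v=(v^1,\dots,v^J)\in W^{1,2}(B_3,X)$, with $|DV|=|Dv|$. Moreover,
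$$\mathbf 1_{G_k}DV_k\rightharpoonup DV\quad\text{weakly in }L^2(B_3). \tag{4.4}$$

On $G_k$ we have $\mathcal G(u_k,\tau_kv)\le C|V_k-V|$, so $\mathcal G(u_k,\tau_kv)\to0$ in measure. This function is at most $\mathcal G(u_k,P_k)+\mathcal G(v,0)$, which by the Sobolev inequality is bounded in $L^{p}$ for some $p>2$. Therefore
$$\mathcal G(u_k,\tau_kv)\to0\quad\text{in }L^2(B_3). \tag{4.5}$$

**Step 3: comparison.** We claim that every $w\in W^{1,2}(B_3,X)$ with $w=v$ outside $B_a$ satisfies
$$\limsup_k\mu_k(B_a)\le\tfrac12\int_{B_a}|Dw|^2. \tag{4.6}$$

Fix $b\in(a,3)$ and a Lipschitz map $h:B_3\to X$. In this step $O(\cdot)$ and $o(\cdot)$ may depend on $b$ and $h$, but $C$ does not. Take a cutoff $0\le\chi\le1$, equal to $1$ on $B_a$ and supported in $B_{(a+b)/2}$, with $|D\chi|\le4/(b-a)$. Set
$$\tilde u_k=[u_k,\tau_kh]_\chi,\qquad g_k=\lambda_k^{1/2}\tilde u_k .$$
Then $|D\tilde u_k|=|Dh|$ on $B_a$, and $g_k=f_k$ outside $B_{(a+b)/2}$. On $B_3$,
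$$\mathcal G(\tilde u_k,u_k)\le C\mathcal G(u_k,\tau_kh),\qquad|D\tilde u_k|\le C\Big(|Du_k|+|Dh|+\frac{\mathcal G(u_k,\tau_kh)}{b-a}\Big). \tag{4.7}$$

Note that $\mathcal G(u_k,\tau_kh)\le\mathcal G(u_k,\tau_kv)+\mathcal G(v,h)$. Thus the functions $\lambda_k^{1/2}\mathcal G(u_k,\tau_kh)$ have $L^2$ norms $O(\lambda_k^{1/2})$. Their Lipschitz constants tend to zero, so they tend to zero uniformly. Consequently
$$\operatorname{Lip}g_k\to0,\qquad\sup\mathcal G(f_k,g_k)\to0,\qquad\int_{B_3}\mathcal G(f_k,g_k)=O(\lambda_k^{1/2}).$$

By (4.2) and slicing, choose $t_k\in(\frac{a+b}2,b)$ such that $Y_k=(\mathbf G_{f_k}-T_k)\llcorner\mathbf C_{t_k}$ is integral and $\mathbf M(\partial Y_k)=O(\lambda_k^\kappa)$. Using (F4) twice and (F3) once, we find integral currents with
$$\begin{aligned}
\partial F_k&=\partial Y_k,&\mathbf M(F_k)&=O(\lambda_k^{\kappa m/(m-1)})=o(\lambda_k),\\
\partial S_k'&=Y_k-F_k,&\mathbf M(S_k')&=O(\lambda_k^{\kappa(m+1)/m})=O(\lambda_k^{1/2}),\\
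\partial S_k''&=(\mathbf G_{g_k}-\mathbf G_{f_k})\llcorner\mathbf C_{t_k},\quad&\mathbf M(S_k'')&=O(\lambda_k^{1/2}).
\end{aligned}$$

For a.e. $x\in K_k$, the graph of $f_k$ over $x$ lies in $\operatorname{spt}T_k$. By (4.2), every point of $B_3$ is within distance $o(1)$ of such an $x$. So the whole graph of $f_k$ lies within distance $o(1)$ of $\operatorname{spt}T_k\cap\overline{\mathbf C}_3$. By the support bounds in (F3) and (F4), so does the support of $S_k=S_k'+S_k''$. Lemma 4.1 therefore applies to $S_k$ for large $k$. Since
$$T_k+\partial S_k=T_k-T_k\llcorner\mathbf C_{t_k}+\mathbf G_{g_k}\llcorner\mathbf C_{t_k}-F_k,$$
it gives
$$\mathbf e_{T_k}(B_{t_k})\le\mathbf e_{\mathbf G_{g_k}}(B_{t_k})+o(\lambda_k).$$

Divide by $\lambda_k$ and use (F2), (4.5) and (4.7):
$$\limsup_k\mu_k(B_a)\le\tfrac12\int_{B_a}|Dh|^2+C\nu(\overline B_b\setminus B_a)+C\int_{B_b\setminus B_a}\Big(|Dh|^2+\frac{\mathcal G(v,h)^2}{(b-a)^2}\Big).$$
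Let $h\to w$ as in (F1), and then let $b\downarrow a$. This proves (4.6).

**Step 4: conclusion.** By (4.3),
$$\mu_k(B_a)=\tfrac12\int_{B_a}|\mathbf 1_{G_k}DV_k|^2+\mu_k(B_a\setminus G_k)+o(1).$$
By (4.4), the lower limit of the first term is at least $\frac12\int_{B_a}|Dv|^2$. So (4.6) shows that each $v^j$ is Dir-minimizing in $B_a$.

Now take $w=v$ in (4.6). It follows that $\mu_k(B_a\setminus G_k)\to0$, and that the $L^2(B_a)$ norms in (4.4) converge. The convergence in (4.4) is therefore strong on $B_a$. Together with (4.3), this gives convergence in total variation. ∎

**Corollary 4.3.** Let $1<q<Q/(Q-1)$. There is $C_1=C_1(m,n,Q,q)$ with the following property. For each $\eta>0$ there is $\delta\in(0,1]$ such that every $\delta$-admissible pair satisfies
$$\mathbf e_T(A)\le\lambda\big(C_1|A|^{1-1/q}+\eta\big)\quad\text{for all Borel }A\subset B_1 .$$

*Proof.* Any limit density $\psi=\frac12\sum_j|Dv^j|^2$ in Proposition 4.2 has $\int_{B_2}\psi\le1$. Theorem D with $p=2q$ gives $\|\psi\|_{L^q(B_1)}\le C_1$. By Hölder's inequality, $\int_A\psi\le C_1|A|^{1-1/q}$. A sequence of counterexamples with $\delta_k\to0$ would thus contradict the convergence in total variation. ∎

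## 5. Proof of Theorem C

By scaling, let $r=1$. We may assume $E>0$. Write $\mu=\mathbf e_T$, and fix $q$ with $1+\gamma<q<Q/(Q-1)$. Choose $\sigma\in(0,1]$ with
$$\sigma^{-m}E+\sigma^2\Omega^2+\omega(\sigma)\le2\mathcal E. \tag{5.1}$$

**Stopping cubes.** For a half-open dyadic cube $H$ with center $x_H$ and diameter $\ell_H$, put
$$H^*=B_{R\ell_H}(x_H),\qquad E(H)=\ell_H^{-m}\mu(H^*).$$
The *initial cubes* are those that meet $B_3$ and satisfy $\sigma/4<R\ell_H\le\sigma/2$. We consider only these cubes and their descendants. All of them have $H^*\subset B_4$.

By (5.1), initial cubes satisfy $E(H)\le C_2\mathcal E$, with $C_2=C_2(m,n,Q)$. If $H'$ is a child of $H$, then $H'^*\subset H^*$, and so $E(H')\le2^mE(H)$.

For $\lambda\ge C_2\mathcal E$, let $\mathcal S_\lambda$ be the family of maximal cubes with $E(H)>\lambda$, and let $U_\lambda$ be their union. Then
$$\lambda<E(H)\le2^m\lambda\quad\text{for }H\in\mathcal S_\lambda,\qquad \mu(U_\lambda)\le C\lambda|U_\lambda|,\qquad|U_\lambda|\le CE/\lambda. \tag{5.2}$$
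The last bound follows from the Vitali covering lemma applied to the balls $H^*$.

Every cube that meets $B_3\setminus U_\lambda$ has $\mu(H)\le\lambda\ell_H^m=m^{m/2}\lambda|H|$. Given a Borel set $A\subset B_3$ and an open set $O\supset A$, we can cover $A\setminus U_\lambda$ by disjoint cubes of this kind contained in $O$. Hence
$$\mu(A\setminus U_\lambda)\le m^{m/2}\lambda|A|. \tag{5.3}$$

**Decay of the level sets.** Let $M\ge(4R)^m$ be a constant to be chosen. Let $\delta$ be given by Corollary 4.3 for $\eta=M^{1-q}$, and set
$$\lambda_1=(C_2+2\delta^{-2})\mathcal E,\qquad\lambda_2=2^{-m}\delta.$$
We claim that, for a suitable $M$,
$$|U_{M\lambda}|\le M^{-1-\gamma}|U_\lambda|\qquad\text{whenever }\lambda_1\le\lambda\le\lambda_2. \tag{5.4}$$

Fix $H\in\mathcal S_\lambda$ and write $\ell=\ell_H$. Let $T'$ be the image of $T$ under $z\mapsto(z-(x_H,0))/\ell$. Then $\mathbf e_{T'}(B_R)=E(H)\le2^m\lambda\le\delta$. Balls contained in $\mathbf C_R$ correspond to balls of radius at most $R\ell\le\sigma$. For these, $T'$ satisfies (1.2) with the constants $\ell\Omega$ and $\omega(\sigma)$. By (5.1),
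$$\ell\Omega\le\sqrt{2\mathcal E}\le\delta\sqrt\lambda,\qquad\omega(\sigma)\le2\mathcal E\le\delta\lambda.$$
Thus $(T',2^m\lambda)$ is $\delta$-admissible, and Corollary 4.3 gives
$$\mu(W)\le2^m\lambda\ell^m\big(C_1(\ell^{-m}|W|)^{1-1/q}+M^{1-q}\big)\quad\text{for Borel }W\subset B_\ell(x_H). \tag{5.5}$$

Let $H'\in\mathcal S_{M\lambda}$ be contained in $H$. Then
$$M\lambda\ell_{H'}^m<\mu(H'^*)\le\mu(H^*)\le2^m\lambda\ell^m.$$
So $R\ell_{H'}\le\ell/2$, and therefore $H'^*\subset B_\ell(x_H)$. By the Vitali lemma, a disjoint subfamily of these balls $H'^*$ has a union $W$ with
$$|U_{M\lambda}\cap H|\le5^m|W|,\qquad\mu(W)\ge cM\lambda|W|.$$

Put $y=\ell^{-m}|W|$. Then (5.5) yields $My\le C(y^{1-1/q}+M^{1-q})$, which implies $y\le CM^{-q}$. Hence
$$|U_{M\lambda}\cap H|\le C_3M^{-q}|H|,$$
with $C_3$ independent of $M$. Fix $M$ so large that $C_3M^{-q}\le M^{-1-\gamma}$. Every cube of $\mathcal S_{M\lambda}$ lies in a cube of $\mathcal S_\lambda$, so summing over $H$ proves (5.4).

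**Proof of (1.5).** Iterate (5.4) starting from $\lambda_1$, and use (5.2) and the monotonicity of $U_\lambda$ in $\lambda$. For $\lambda_1\le\lambda\le\lambda_2$ we obtain
$$\mu(U_\lambda)\le C\lambda|U_\lambda|\le C\lambda\Big(\frac{\lambda_1}\lambda\Big)^{1+\gamma}\frac E{\lambda_1}\le CE(\mathcal E/\lambda)^\gamma.$$
Together with (5.3), this gives
$$\mu(A)\le m^{m/2}\lambda|A|+CE(\mathcal E/\lambda)^\gamma.$$
For $\lambda<\lambda_1$ this inequality is trivial, since $\mu(A)\le CE$ and $\mathcal E/\lambda\ge c$. It therefore holds for all $\lambda\in(0,\lambda_2]$, whether or not $\lambda_1\le\lambda_2$. Taking $\lambda=m^{-m/2}\lambda_2t$ proves (1.5).

**Proof of (1.6).** Let $A_t=B_3\cap\{\mathbf d_T>t\}$, so that $t|A_t|\le\mu(A_t)\le CE$. Apply (1.5) to $A_t$ with $t/2$ in place of $t$, and absorb the first term. This gives
$$|A_t|\le C\,\frac Et\min\{1,(\mathcal E/t)^\gamma\}\qquad\text{for }0<t\le1. \tag{5.6}$$
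Choose $\gamma\in(s-1,\frac1{Q-1})$. Then
$$\int_{B_3}\min\{\mathbf d_T,1\}^s=s\int_0^1t^{s-1}|A_t|\,dt\le CE\,\mathcal E^{s-1}.\qquad∎$$

## 6. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* Let $r=1$, and put
$$\mu=\mathbf e_T,\qquad\theta=L^2/C_0^2,\qquad\Psi=E(\mathcal E/L^2)^\gamma.$$
If $\theta\le16^mE$, then $\Psi\ge cE\ge c'L^2$. In this case a constant map $f$ and $K=\emptyset$ satisfy all the claims.

Otherwise, take $f$ from (F5), so that $\operatorname{Lip}f\le L$ and $\operatorname{osc}f\le C\mathbf h$. Let
$$K=B_1\cap\{\mathbf{me}_T\le\theta/2\}.$$
This set is relatively closed in $B_1$, and $T=\mathbf G_f$ over it.

Each point of $B_1\setminus K$ lies in a ball $B\subset B_4$ with $\mu(B)>\frac\theta2|B|$. Since $\theta>16^mE$, such a ball has radius less than $1$, so it lies in $B_3$. By the Vitali lemma, a disjoint family of these balls has a union $W$ with $|B_1\setminus K|\le5^m|W|$. By (1.5) with $t=\theta/4$,
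$$\tfrac\theta2|W|\le\mu(W)\le\tfrac\theta4|W|+C\Psi.$$
This proves (1.3).

Using (1.5) again, together with $\operatorname{Lip}f\le L$, we get
$$\mu(B_1\setminus K)+\int_{B_1\setminus K}|Df|^2\le CL^2|B_1\setminus K|+C\Psi\le C\Psi.$$
On $K$ we have $\mu=j_f\,dx$. Hence $|Df|^2\le C\min\{\mathbf d_T,L^2\}$ a.e. on $K$. By (F2), (5.6) and $\gamma<1$,
$$\int_K\big|j_f-\tfrac12|Df|^2\big|\le C\int_0^{L^2}t|A_t|\,dt\le CE\,\mathcal E^\gamma L^{2-2\gamma}\le C\Psi.$$
The last two estimates give (1.4). ∎

*Proof of Corollary B.* With $L=E^\beta$, both errors are at most
$$CE^{1-2\beta(1+\gamma)}\mathcal E^\gamma r^m.$$

For (a), take $\gamma=3\beta/(1-2\beta)$. The condition $\gamma<\frac1{Q-1}$ is equivalent to $\beta<\frac1{3Q-1}$. The bound becomes $CE^\beta E^{1-\gamma}\mathcal E^\gamma r^m\le CE^\beta\mathcal E\,r^m$.

For (b), the choice $\sigma=E^{1/(m+\alpha)}$ gives $\mathcal E\le2E^{\alpha/(m+\alpha)}$. The bound is then at most $CE^{1+\beta}r^m$ as soon as
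$$\beta\le\frac\alpha{m+\alpha}\cdot\frac\gamma{3+2\gamma}.$$
The last factor tends to $\frac1{3Q-1}$ as $\gamma\uparrow\frac1{Q-1}$. ∎

## 7. Sharpness

We use the classical branched example, as in [Sp]. Let $n\ge2$. Let $T_\varepsilon$ be the restriction to $\mathbf C_5$ of the current of integration on
$$\{(z,y,w,0)\in\mathbb C\times\mathbb R^{m-2}\times\mathbb C\times\mathbb R^{n-2}:\ w^Q=\varepsilon^Qz\}.$$
This is the product of a complex curve with $\mathbb R^{m-2}$, so it is calibrated and area minimizing. In particular it is $\Omega$-minimal for arbitrarily small $\Omega$. It is a $Q$-cover of $B_4$, with
$$\mathbf e_{T_\varepsilon}=\mathbf d\,dx,\qquad\mathbf d=Q^{-1}\varepsilon^2|z|^{-2(Q-1)/Q},\qquad E=\mathcal E=c\,\varepsilon^2.$$

Suppose that $T_\varepsilon=\mathbf G_f$ over $K$, where $\operatorname{Lip}f\le L$ and $E\le L^2\le1$. By (F2), $\mathbf d\le CL^2$ a.e. on $K$. Hence
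$$|B_1\setminus K|\ge|B_1\cap\{\mathbf d>CL^2\}|\ge c\,(E/L^2)^{Q/(Q-1)}.$$
Letting $\varepsilon\to0$ rules out (1.3) for $\gamma>\frac1{Q-1}$.

If (1.1) holds for some $\beta$, it holds for all smaller exponents, so it suffices to consider $\beta<\frac12$. With $L=CE^\beta$, the lower bound above forces
$$(1-2\beta)\frac Q{Q-1}\ge1+\beta,\qquad\text{that is,}\qquad\beta\le\frac1{3Q-1}.$$

For $s=Q/(Q-1)$ we have $\mathbf d^s=cE^s|z|^{-2}$. Thus
$$\int_{B_1\cap\{\mathbf d\le1\}}\mathbf d^s\ge cE^s\log(1/E)$$
for small $\varepsilon$, and (1.6) fails.

Finally, $u(z,y)=\sum_{w^Q=z}[\![(w,0)]\!]$ is Dir-minimizing [Sp]. It has $|Du|=c|z|^{1/Q-1}\notin L^{2Q/(Q-1)}(B_1)$, so the range in Theorem D is optimal.

## 8. Area minimizers in a submanifold

**Proposition 8.1.** Let $\Sigma\subset\mathbb R^{m+n}$ be a properly embedded $C^2$ submanifold with reach at least $\varrho>0$. Let $T$ be supported in $\Sigma$, and suppose that $\mathbf M(T)\le\mathbf M(T+\partial S)$ for all $S$ supported in $\Sigma$. Then $T$ is $\Omega$-minimal with $\Omega=C(m)/\varrho$.

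*Proof.* Scale so that $\varrho=1$, and put $\Sigma_t=\{\operatorname{dist}(\cdot,\Sigma)\le t\}$. For $0\le s<t\le\frac12$, the nearest point projection $\Sigma_t\to\Sigma_s$ has Lipschitz constant at most $\frac{1-s}{1-t}\le1+2(t-s)$ [Fe2, 4.8(8) and 4.9].

Given an arbitrary $S$, let $T'=T+\partial S$ and define
$$b(t)=\inf\big\{\mathbf M(T+\partial S'-T'\llcorner\Sigma_t):\operatorname{spt}S'\subset\Sigma_t\big\},\qquad F(t)=b(t)+\|T'\|(\Sigma_t).$$
Minimality in $\Sigma$ gives $\mathbf M(T)\le F(0)$.

Take $S'=S\llcorner\Sigma_t$. This shows that $b(t)\le\mathbf M(S_t)$ for a.e. $t$, where $S_t$ is the slice of $S$ by the distance function. Moreover $\int\mathbf M(S_t)\,dt\le\mathbf M(S)$.

The projection $\Sigma_t\to\Sigma_s$ fixes $T$ and $T'\llcorner\Sigma_s$. Pushing forward by it gives
$$b(s)\le(1+2(t-s))^m\big(b(t)+\|T'\|(\Sigma_t\setminus\Sigma_s)\big),$$
and therefore
$$F(s)\le F(t)+C(t-s)\big(b(t)+\|T'\|(\Sigma_t\setminus\Sigma_s)\big). \tag{8.1}$$

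Let $N\in\mathbb N$ and $h=1/(2N)$. By averaging, choose $\tau\in(0,1)$ so that the points $t_j=(j-\tau)h$, $1\le j\le N$, satisfy $h\sum_jb(t_j)\le\mathbf M(S)$. Some index $J$ then has $b(t_J)\le2\mathbf M(S)$. Sum (8.1) over the partition $0<t_1<\dots<t_J$ to get
$$\mathbf M(T)\le F(t_J)+C\mathbf M(S)+Ch\,\mathbf M(T')\le(1+Ch)\mathbf M(T')+C\mathbf M(S).$$
Now let $N\to\infty$. ∎

Theorems A and C and Corollary B thus apply to such currents. The graph given by Theorem A is not required to lie in $\Sigma$ outside $K$.
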